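\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\stardom}{\Omega_{a,b}^{\mathrm{star}}}
\newcommand{\lensdom}{\Omega_{a,b}^{\mathrm{lens}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[Sharp spectral positions of Neumann domains]{Sharp spectral positions of Neumann domains on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Laplacian eigenfunction restricts to a Neumann eigenfunction on each of its Neumann domains. Where does its eigenvalue lie in the spectrum of that domain? For separable eigenfunctions on the flat torus, Band, Egger and Taylor proved that this spectral position is unbounded for the lens-like domains, and equals one for the star-like domains of large enough aspect ratio.

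We show that the position of the star is one for every aspect ratio $r\geq1$, and that the position of the lens is $\lfloor r\rfloor$ or $\lceil r\rceil$. The latter grows with $r$ in unit steps, which occur asymptotically along an arithmetic progression. As an application, we prove that every positive integer is the spectral position of a positive proportion, on average, of the Neumann domains of random waves on the torus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Neumann domains}

Let $f$ be a solution of $-\Delta f=\lambda f$ on a closed orientable Riemannian surface, and assume that $f$ is a Morse function. For a critical point $\boldsymbol x$, write $W^{s}(\boldsymbol x)$ and $W^{u}(\boldsymbol x)$ for its stable and unstable manifolds under the flow of $-\nabla f$.

\begin{defn}[\cite{BF}]
A \emph{Neumann domain} of $f$ is a connected component of $W^{s}(\boldsymbol p)\cap W^{u}(\boldsymbol q)$, where $\boldsymbol p$ is a minimum and $\boldsymbol q$ is a maximum.
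\end{defn}

These domains entered spectral geometry in \cite{MF,Zel}. They are bounded by \emph{Neumann lines}, which are the flow lines having a saddle at one end.

\subsection{Spectral position}

The Neumann Laplacian of a Neumann domain $\Omega$ is defined by the Dirichlet integral on $W^{1,2}(\Omega)$. Band, Cox and Egger \cite{BCE} proved that it has a discrete spectrum, $0=\mu_{0}(\Omega)<\mu_{1}(\Omega)\leq\ldots$, and that $f|_{\Omega}$ is an eigenfunction with eigenvalue $\lambda$.

\begin{defn}[\cite{BET}]
The \emph{spectral position} of $\Omega$ is
\[
N_{\Omega}(\lambda):=\left|\{n\geq0:\mu_{n}(\Omega)<\lambda\}\right|.
\]
\end{defn}

On a nodal domain, $f$ is always the Dirichlet ground state. This led Zelditch \cite{Zel} to suggest that $N_{\Omega}(\lambda)$ may often be one. The first examples with a higher position were found on the flat torus by Band and Fajman \cite{BF}.

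\subsection{Torus eigenfunctions}

The separable eigenfunctions and their eigenvalues are
\[
f_{a,b}(x,y)=\cos\frac{\pi x}{2a}\cos\frac{\pi y}{2b},\qquad\lambda_{a,b}=\frac{\pi^{2}}{4}\left(\frac{1}{a^{2}}+\frac{1}{b^{2}}\right).
\]
By symmetry we take $r:=a/b\geq1$. On $\R^{2}/\Z^{2}$ this ratio is rational. We allow all real values, which occur on rectangular tori. There are two congruence classes of Neumann domains. By \cite[Lemma A.1]{BET}, after centering them at the origin they are
\begin{align*}
\stardom & =\left\{ |x|<a,\ |y|<b:\ \left|\sin\tfrac{\pi y}{2b}\right|<\left(\cos\tfrac{\pi x}{2a}\right)^{r^{2}}\right\} ,\\
\lensdom & =\left\{ |x|<a,\ |y|<b:\ \cos\tfrac{\pi y}{2b}>\left|\sin\tfrac{\pi x}{2a}\right|^{r^{2}}\right\} .
\end{align*}
Band, Egger and Taylor \cite[Theorem 1.4]{BET} proved that the position of the lens tends to infinity with $r$, and that the position of the star is one when $r$ exceeds a certain constant. We know of no later improvement. Our main result is the following.

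\begin{thm}\label{thm:main}~
\begin{enumerate}
\item \label{enu:lens} There are numbers $r_{0}=0$, $r_{1}=1$ and $r_{k}\in(k,k+\frac{1}{2})$, $k\geq2$, such that
\[
N_{\lensdom}(\lambda_{a,b})=k\quad\Longleftrightarrow\quad r_{k-1}<a/b\leq r_{k}.
\]
In particular, for all $a\geq b$,
\begin{equation}
\lfloor a/b\rfloor\leq N_{\lensdom}(\lambda_{a,b})\leq\lceil a/b\rceil.\label{eq:floor}
\end{equation}
The eigenvalue $\lambda_{a,b}$ of the lens is double if $a/b$ is one of the $r_{k}$, and simple otherwise. The limit $\delta=\lim_{k\to\infty}(r_{k}-k)$ exists, and $0.163\leq\delta\leq\frac{1}{2}$.
\item \label{enu:star} For all $a\geq b$ we have $N_{\stardom}(\lambda_{a,b})=1$. The eigenvalue $\lambda_{a,b}$ of the star is simple if $a>b$, and double if $a=b$.
\end{enumerate}
\end{thm}

\begin{rem}
Thus the lens has position exactly $a/b$ when this ratio is an integer, and has position one only when it is a square. Outside a set of ratios of density zero its position is $\lceil a/b-\delta\rceil$. We do not have closed expressions for $\delta$ or for $r_{k}$, $k\geq2$.
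\end{rem}

\begin{rem}
The proof in \cite{BET} gives part (\ref{enu:star}) for $r\gtrsim1.66$, and numerics extend its range to $r\gtrsim1.1407$. Whether it holds for all $r>1$ is asked there. For the lens, the argument of \cite{BET} yields the lower bound $\frac{\pi}{8}r-O(1)$. Once the lens is known to be convex, the left inequality in \eqref{eq:floor} also follows from Kr\"oger's diameter bound \cite{Kro} (see also \cite{HM}). The right inequality needs lower bounds on eigenvalues, which these methods do not provide.
\end{rem}

Numerics in \cite{BET} indicate that positions above one are common for random eigenfunctions. Theorem \ref{thm:main} makes it possible to prove this. Let $m\to\infty$ along a sequence for which the points $\xi/\sqrt{m}$, with $\xi\in\Z^{2}$ and $|\xi|^{2}=m$, equidistribute on the circle. Such a sequence may be taken of density one among the sums of two squares \cite{EH}. The \emph{random wave} of eigenvalue $\lambda=4\pi^{2}m$ on $\R^{2}/\Z^{2}$ is the standard Gaussian vector in the real eigenspace.

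\begin{thm}\label{thm:random}
For every $n\geq1$ there is $c_{n}>0$ such that, for all large $m$ in the sequence, the expected number of Neumann domains of the random wave with spectral position $n$ is at least $c_{n}\lambda$.
\end{thm}

This is a positive proportion, since there are $O(\lambda)$ saddles by B\'ezout's theorem, and hence $O(\lambda)$ Neumann domains. The case $n=1$ is an averaged version, on the torus, of a question in \cite[Section 5]{ABBE}.

The paper is arranged as follows. In Section \ref{sec:symmetry} we use symmetry to prove the second part of Theorem \ref{thm:main} and to reduce the first part to three propositions. Section \ref{sec:basic} prepares the tools for these propositions, and Section \ref{sec:proofs} proves them. Random waves are treated in Section \ref{sec:random}. Appendix \ref{sec:appendix} contains the elementary inequalities used along the way.

\section{Symmetry reduction and the proof of Theorem \ref{thm:main}}\label{sec:symmetry}

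We rescale so that $\lambda_{a,b}=1$, and put
\[
p=r^{2},\qquad\kappa=\sqrt{1+p},\qquad\alpha=\frac{\pi}{2a}=\frac{1}{\kappa},\qquad\beta=\frac{\pi}{2b}=\frac{r}{\kappa}.
\]
For real $u$ let $Q(u)=\int(|\nabla u|^{2}-u^{2})$, the integral being over the domain under discussion. As in \cite{BET}, we sort eigenfunctions by parity. We then compare them with the two solutions
\[
F_{1}=\sin\alpha x\cos\beta y,\qquad F_{2}=\cos\alpha x\sin\beta y
\]
of $-\Delta F=F$. The torus eigenfunction is $\pm F_{1}$ on the star and $\pm F_{2}$ on the lens.

If $r=1$, both domains are squares and $\mu_{1}=\mu_{2}=1<\mu_{3}$. From now on $r>1$. In the first quadrant, the outer normal $n$ of the star is a positive multiple of $(\alpha^{-1}\tan\alpha x,\beta^{-1}\cot\beta y)$. The products of this vector with $\nabla\log F_{1}$ and $\nabla\log F_{2}$ are $0$ and $\sin^{-2}\beta y-\cos^{-2}\alpha x>0$. For the lens the vector is $(\alpha^{-1}\cot\alpha x,\beta^{-1}\tan\beta y)$, and the products are $\sin^{-2}\alpha x-\cos^{-2}\beta y<0$ and $0$. Hence, off the axes,
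\begin{equation}
\begin{aligned}
\partial_{n}F_{1} & =0, & F_{2}\partial_{n}F_{2} & >0 &  & \text{on }\partial\stardom,\\
F_{1}\partial_{n}F_{1} & <0, & \partial_{n}F_{2} & =0 &  & \text{on }\partial\lensdom.
\end{aligned}
\label{eq:signs}
\end{equation}

\begin{lem}\label{lem:odd}
Let $\Omega$ be the star or the lens, and let $F\in\{F_{1},F_{2}\}$ satisfy $F\partial_{n}F\geq0$ on $\partial\Omega$. If $u\in W^{1,2}(\Omega)$ is odd in the same variable as $F$, then $Q(u)\geq0$. Equality is possible only if $u$ is a multiple of $F$.
\end{lem}

\begin{proof}
We use the classical ground state substitution. Both boundaries are locally graphs of continuous functions (see \cite[Appendix A]{BET} for the star), so $C^{\infty}(\overline{\Omega})$ is dense in $W^{1,2}(\Omega)$. A smooth odd function vanishes linearly on the axis. By a cutoff, smooth odd functions which vanish near the axis are therefore dense among the odd functions. Since $F$ has no zero in $\overline{\Omega}$ off the axis, such a function satisfies
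\[
Q(u)=\int_{\Omega}F^{2}|\nabla(u/F)|^{2}+\int_{\partial\Omega}\frac{\partial_{n}F}{F}u^{2}\geq\int_{\Omega}F^{2}|\nabla(u/F)|^{2}.
\]
By Fatou's lemma the inequality extends to all odd $u$, which gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main},(\ref{enu:star})]
By Lemma \ref{lem:odd} and \eqref{eq:signs}, the lowest eigenvalue among functions odd in $x$ is $1$, and it is simple in that class. Since $Q(F_{2})=\int_{\partial\stardom}F_{2}\partial_{n}F_{2}>0$, all eigenfunctions odd in $y$ have eigenvalue above $1$.

It remains to see that $\mu_{1}\leq1$ has no eigenfunction $u$ which is even in both variables. This is contained in \cite[Proposition 4.1]{BET}, and we give a variant of the argument. By Courant's theorem, $\{u>0\}$ and $\{u<0\}$ are connected. Both are symmetric about the origin, so each of them contains either the origin or a Jordan curve around it. As the star is simply connected, one of the two sets is compactly contained in it. Thus $\mu_{1}$ exceeds the first Dirichlet eigenvalue of $(-a,a)\times(-b,b)$. That eigenvalue is $1$, a contradiction.
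\end{proof}

On the lens, Lemma \ref{lem:odd} shows that the functions odd in $y$ contribute the eigenvalue $1$ exactly once, and nothing below it. The functions even in $y$ contribute the Neumann eigenvalues $0=\nu_{0}<\nu_{1}\leq\ldots$ of the upper half of the lens. With the origin moved to the left corner, this half is
\begin{equation}
D=\{0<x<2a,\ 0<y<h(x)\},\qquad\cos\beta h(x)=|\cos\alpha x|^{p}.\label{eq:D}
\end{equation}
So the spectral position is $|\{k:\nu_{k}<1\}|$ and the multiplicity is $1+|\{k:\nu_{k}=1\}|$. The following propositions are proved in Section \ref{sec:proofs}.

\begin{prop}\label{prop:bounds}
We have $\nu_{1}<1$ for all $r>1$. Let $k\geq2$.
\begin{enumerate}
\item If $r\leq2$ or $\kappa\leq k+0.163$, then $\nu_{k}>1$.
\item If $\kappa\geq k+\frac{1}{2}$, then $\nu_{k}<1$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:crossing}
Each $\nu_{k}$ is continuous in $r$. If $r\geq2$ and $\nu_{k}=1$ is a simple eigenvalue of $D$, then $\mathrm{d}\nu_{k}/\mathrm{d}r<0$.
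\end{prop}

\begin{prop}\label{prop:limit}
Let $r\to\infty$ along a sequence of values for which $1$ is a simple eigenvalue of $D$. Then $e^{2\pi i\kappa}$ converges.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main},(\ref{enu:lens})]
For $k\geq3$ we have $\sqrt{k^{2}+1}-k\leq\sqrt{10}-3<0.163$. So for every $k\geq2$, Proposition \ref{prop:bounds} gives $\nu_{k}>1$ when $r\leq k$, and $\nu_{k}<1$ when $r\geq k+\frac{1}{2}$. If $\nu_{k}=1$, then $k<r<k+\frac{1}{2}$, and therefore $\nu_{k-1}<1<\nu_{k+1}$. By Proposition \ref{prop:crossing}, $\nu_{k}-1$ has exactly one zero $r_{k}$, and is negative exactly for $r>r_{k}$. This determines the position and the multiplicity.

Since $\kappa-r\to0$ and $0<r_{k}-k<\frac{1}{2}$, Proposition \ref{prop:limit} shows that $r_{k}-k$ converges. The bounds on the limit follow from Proposition \ref{prop:bounds}.
\end{proof}

\section{Basic spectral analysis on the half lens}\label{sec:basic}

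\subsection{The boundary}

We write formulas for $0<x<a$ and extend them by reflection. Put $t=\alpha x$ and $\phi=\beta h$, so that $\cos\phi=\cos^{p}t$. The quantities
\[
S=-2\log\cos\phi,\qquad G=\phi\tan\phi,\qquad E=\frac{S}{G},\qquad K=K(S)=\frac{S}{1-e^{-S}}-1
\]
depend on $\phi$ alone. They satisfy $\frac{1}{2}\leq K'(S)\leq1$ and
\begin{equation}
2\frac{\mathrm{d}G}{\mathrm{d}S}=1+\frac{G}{\sin^{2}\phi},\qquad2G\frac{\mathrm{d}E}{\mathrm{d}S}=1-E-K.\label{eq:GE}
\end{equation}
We further set $A=h'/h$ and
\[
\tau=\tan^{2}t=e^{S/p}-1,\quad R_{p}=\frac{p\tau}{G},\quad C_{p}=\frac{1}{\sin^{2}\phi}-\frac{1}{p\sin^{2}t}=\frac{K(S)-K(S/p)}{S}.
\]
Differentiating \eqref{eq:D} gives
\begin{equation}
h'=r\tan t\cot\phi,\qquad h'^{2}=\frac{R_{p}\phi^{2}}{G},\qquad A=\frac{\alpha p\tan t}{G},\qquad-\frac{h''}{h'}=AGC_{p}.\label{eq:h}
\end{equation}
As $C_{p}\geq\frac{p-1}{2p}$, we get $-h''/h'\geq\frac{p-1}{2(p+1)}x$. Thus $h$ is concave, $|h'|\leq h'(0)=1$, and
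\begin{equation}
h'(x)\leq h'(z)\,e^{-3(x^{2}-z^{2})/20}\qquad\text{for }0\leq z\leq x\leq a,\quad p\geq4.\label{eq:gauss}
\end{equation}
Note that $h^{2}=(1+1/p)\phi^{2}\leq\pi^{2}/2$. We define
\[
g=g(h)=\sum_{j=1}^{\infty}\frac{2}{j^{2}\pi^{2}-h^{2}},\qquad V=\frac{3}{4}A^{2}-\frac{h''}{2h}-gh'^{2}.
\]
By \eqref{eq:h},
\begin{equation}
V=A^{2}B_{p}=\frac{R_{p}^{2}B_{p}}{\kappa^{2}\tau},\qquad\text{where}\quad B_{p}=\frac{3}{4}+\frac{1}{2}GC_{p}-h^{2}g.\label{eq:V}
\end{equation}
Different values of $p$ will always be compared at a fixed $\phi$. Then $h$, $h'$ and $R_{p}$ decrease with $p$, while $B_{p}$ increases.

\subsection{Reduction to one dimension}

For $u\in W^{1,2}(D)$ let
\[
U(x)=\frac{1}{h}\int_{0}^{h}u\ud y,\qquad J(x)=\frac{1}{h}\int_{0}^{h}u_{x}\ud y,\qquad v=u-U,
\]
and let $\gamma(x)=v(x,h(x))$ and $\cE(x)=\int_{0}^{h}(u_{y}^{2}-v^{2})\ud y$. Then
\begin{equation}
hU'=hJ+h'\gamma,\qquad\cE\geq\Big(1-\frac{h^{2}}{\pi^{2}}\Big)\int_{0}^{h}u_{y}^{2}\ud y,\qquad\gamma^{2}\leq hg\cE.\label{eq:section}
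\end{equation}
The identity comes from differentiating $hU$. The inequalities follow by expanding $v$ in the functions $\cos(j\pi y/h)$, $j\geq1$, and using Cauchy--Schwarz for the last one. In particular $U,v\in W^{1,2}(D)$.

The factor $1+gh'^{2}$ in the next proof is a version, at nonzero frequency, of the slope correction $1+h'^{2}/3$ for diffusion in a channel \cite{Zwa}.

\begin{lem}\label{lem:1d}
Let $I\subset(0,2a)$ be an open interval on which $h$ is $C^{2}$. Assume that the lowest Dirichlet eigenvalue of $-\mathrm{d}^{2}/\mathrm{d}x^{2}+V$ on $I$ is larger than $1$. Then $Q(u)>0$ for every nonzero $u$ of mean zero on $D_{I}=D\cap\{x\in I\}$.
\end{lem}

\begin{proof}
First let $u\in C^{1}(\overline{D_{I}})$. Let $W$ be the primitive of $hU$ which vanishes at both ends of $I$. By \eqref{eq:section},
\[
2\int_{I}hU^{2}=-2\int_{I}W(J+A\gamma)\leq\int_{I}\Big(hJ^{2}+\cE+(1+gh'^{2})\frac{W^{2}}{h}\Big).
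\]
Writing $W=\sqrt{h}\,w$, we deduce
\[
Q(u)\geq\int_{I}(hJ^{2}+\cE-hU^{2})\geq\int_{I}\frac{W'^{2}-(1+gh'^{2})W^{2}}{h}=\int_{I}\big(w'^{2}+(V-1)w^{2}\big).
\]
The last integration by parts produces no term at a corner of $D$, since $w=O(x^{3/2})$ at $x=0$. Hence $Q(u)\geq\varepsilon\int_{I}w^{2}$ with $\varepsilon>0$. By density this holds for all $u\in W^{1,2}(D_{I})$ of mean zero. If $w=0$ then $U=0$, and $Q(u)\geq\int_{I}\cE>0$.
\end{proof}

Put $c=12/25$. Let $\sigma=1.3544\ldots$ be the positive root of $\sigma(\sigma-1)=c$, and let $\omega=\sigma^{-1/2}$ and $x_{*}=\pi/(2\omega)<2$.

\begin{lem}\label{lem:V}
The following bounds hold for $0<x<a$.
\begin{enumerate}
\item If $1<p\leq2$, then $\inf\kappa^{2}V>p-3$.
\item If $2\leq p\leq4$, then $\kappa^{2}V\geq c\cot^{2}t+p-4$.
\item If $p\geq4$, then $V\geq0$, and $V\geq c\,\omega^{2}\cot^{2}\omega x$ for $x\leq x_{*}$.
\end{enumerate}
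\end{lem}

\begin{proof}
(1) We have $V\geq h'^{2}(\frac{3}{4h^{2}}-g)$. Using $g\leq\frac{1}{3}(1-h^{2}/\pi^{2})^{-1}$, $h^{2}\leq\pi^{2}\frac{p+1}{4p}$ and $h'^{2}\leq1$, we get
\[
\kappa^{2}V\geq\frac{3p}{\pi^{2}}-\frac{4p(p+1)}{3(3p-1)}.
\]
The right side is concave in $p$. It equals $-1.029\ldots$ at $p=1$ and $-0.992\ldots$ at $p=2$, so it exceeds $p-3$.

(2) For $h^{2}\leq\pi^{2}/2$, the derivative of $h^{2}g$ with respect to $h^{2}$ is at most $\sum_{j}8/(j\pi)^{2}=4/3$. Together with $K'\leq1$ this gives
\[
B_{4}-B_{p}\leq\Big(\frac{1}{p}-\frac{1}{4}\Big)\Big(\frac{G}{2}+\frac{4\phi^{2}}{3}\Big).
\]
Now $R_{p}^{2}\phi^{2}=p\tau h'^{2}\leq p\tau$, and $R_{p}^{2}G=p\tau R_{p}$ with $R_{p}\leq R_{2}=\frac{2}{\phi}\tan\frac{\phi}{2}\leq\frac{4}{\pi}$. Hence $R_{p}^{2}(B_{4}-B_{p})\leq(4-p)\tau$. Lemma \ref{lem:app},(3) gives $R_{p}^{2}B_{4}\geq R_{4}^{2}B_{4}\geq c$, and we conclude by \eqref{eq:V}.

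(3) By Lemma \ref{lem:app},(1) and (3), $B_{p}\geq B_{4}\geq c$, so that $V\geq cA^{2}$. Let $x\leq x_{*}$. Then $t^{2}\leq4/\kappa^{2}<1$. On $[0,1]$ we have $-2\log\cos t\leq t^{2}+t^{4}/4$, since the Taylor coefficients of the left side are nonnegative and the inequality holds at $t=1$. Thus $S\leq pt^{2}(1+\kappa^{-2})\leq x^{2}$. Moreover $t\tan t\geq-2\log\cos t$, which is the inequality $E\leq1$ at the angle $t$. Using Lemma \ref{lem:app},(1) once more,
\[
xA=\frac{p\,t\tan t}{G}\geq E\geq1-\frac{3x^{2}}{16}\geq1-\frac{\omega^{2}x^{2}}{3}\geq\omega x\cot\omega x\geq0.\qedhere
\]
\end{proof}

\subsection{Eigenfunctions of eigenvalue one}

As $p\to\infty$, the function $h$ converges in $C_{\mathrm{loc}}^{1}[0,\infty)$ to $\arccos e^{-x^{2}/2}$. We denote the region under this graph by $D_{\infty}$. It is included in the next lemma as the case $p=\infty$, $\alpha=0$, $\beta=1$. The motion of the eigenvalues will be governed by the form
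\begin{equation}
\cR(u)=\int_{D}\Big[\Big(\beta^{2}-\frac{E}{2}\Big)u_{x}^{2}+yE_{x}u_{x}u_{y}+\Big(\frac{E}{2}-\alpha^{2}\Big)u_{y}^{2}+\frac{E}{2}u^{2}\Big].\label{eq:R}
\end{equation}

\begin{lem}\label{lem:R}
Let $4\leq p\leq\infty$, and let $u\in W^{1,2}(D)$ be a Neumann eigenfunction of eigenvalue $1$. Then $\cR(u)>0$, and
\begin{equation}
\int_{D}\Big(2(u_{x}-J)^{2}+\frac{11}{16}u_{y}^{2}\Big)\leq\int_{D}gh'^{2}u_{x}^{2}.\label{eq:apriori}
\end{equation}
\end{lem}

\begin{proof}
Testing the equation with $v$ and using \eqref{eq:section}, we get
\[
\int_{D}(u_{x}-J)^{2}+\int\cE\ud x=\int h'J\gamma\ud x\leq\frac{1}{2}\int(\cE+gh'^{2}hJ^{2})\ud x.
\]
Since $h^{2}\leq5\pi^{2}/16$, this implies \eqref{eq:apriori}. By Lemma \ref{lem:app},(2) it follows that $\int_{D}(\frac{11}{16}u_{y}^{2}-\frac{E}{3}u_{x}^{2})\leq0$. We add $\frac{9}{10}$ of this integral to \eqref{eq:R}, and use $\beta^{2}\geq\frac{4}{5}$ and $\alpha^{2}\leq\frac{1}{5}$, to obtain
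\[
\cR(u)\geq\int_{D}\Big[\frac{4}{5}(1-E)u_{x}^{2}-h|E_{x}||u_{x}u_{y}|+\frac{1}{2}\Big(E+\frac{5}{6}\Big)u_{y}^{2}\Big]+\int_{D}\frac{E}{2}u^{2}.
\]
By \eqref{eq:GE}, $hE_{x}=h'(1-E-K)$. So Lemma \ref{lem:app},(4) says precisely that the quadratic form in brackets is nonnegative.
\end{proof}

\section{Proofs of Propositions \ref{prop:bounds}, \ref{prop:crossing} and \ref{prop:limit}}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
On the lens, $F_{1}$ is even in $y$ and has mean zero, and $Q(F_{1})<0$ by \eqref{eq:signs}. Hence $\nu_{1}<1$.

(1) Suppose that $(0,2a)$ is cut into $k$ intervals to which Lemma \ref{lem:1d} applies. Then $Q$ is positive on a subspace of codimension $k$, and so $\nu_{k}>1$.

For $p\leq4$ it is enough to treat $k=2$, and we cut at $x=a$. Note that $\pi^{2}/a^{2}=4/\kappa^{2}$. If $p\leq2$, Lemma \ref{lem:V},(1) shows that the Dirichlet eigenvalue on $(0,a)$ exceeds $(4+p-3)/\kappa^{2}=1$. If $2\leq p\leq4$, we use that $\sin^{\sigma}t\cos t$ is a positive solution of $-w_{tt}+c\cot^{2}t\,w=(3\sigma+1)w$ on $(0,\frac{\pi}{2})$. By Lemma \ref{lem:V},(2), the eigenvalue is at least $(3\sigma+p-3)/\kappa^{2}$. This exceeds $1$ since $3\sigma>4$.

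Let $p\geq4$. As $V\geq0$, every interval shorter than $\pi$ may be used. Consider the $C^{1}$ function which equals $\sin^{\sigma}\omega x$ for $x\leq x_{*}$ and $\cos(x-x_{*})$ for $x\geq x_{*}$. It is a positive solution of
\[
-w''+c\,\omega^{2}\cot^{2}(\omega x)\boldsymbol{1}_{\{x<x_{*}\}}w=w\qquad\text{on }(0,x_{*}+\tfrac{\pi}{2}).
\]
By Lemma \ref{lem:V},(3) and strict domain monotonicity, the two end intervals may have any length below $x_{*}+\frac{\pi}{2}=\frac{\pi}{2}(1+\sqrt{\sigma})$. The required partition thus exists if
\[
\pi\kappa=2a<\pi(1+\sqrt{\sigma})+(k-2)\pi.
\]
This holds for $\kappa\leq k+0.163$, because $\sqrt{\sigma}>1.163$.

(2) We refine the method of \cite{Kro}, which uses test functions of $x$ alone. Here $p>4$, and \eqref{eq:gauss} gives
\[
\frac{1}{A}=\int_{0}^{x}\frac{h'(z)}{h'(x)}\ud z\geq x+\frac{x^{3}}{10},\qquad\text{so that}\quad A<\frac{1}{x}-\frac{x}{16}\quad\text{for }x^{2}<6.
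\]
Let $U(x)=L_{8}(x^{2}/32)$, where $L_{8}(z)=1-8z+14z^{2}-\frac{28}{3}z^{3}+\frac{35}{12}z^{4}-\ldots$ is the Laguerre polynomial. It solves $U''+(\frac{1}{x}-\frac{x}{16})U'+U=0$, and decreases up to its first zero $x_{1}$. As $L_{8}(11/64)<0$, we have $x_{1}<\sqrt{11/2}<3\pi/4$. Extending $U$ by zero beyond $x_{1}$,
\[
Q(U)=\int_{0}^{x_{1}}h\Big(\frac{1}{x}-\frac{x}{16}-A\Big)UU'\ud x<0.
\]
The same holds for its mirror image. Since $2a-2x_{1}>(k-1)\pi$, the rest of $(0,2a)$ splits into $k-1$ intervals longer than $\pi$. On each of them take $w/\sqrt{h}$, where $w$ is the first Dirichlet eigenfunction of the interval. By concavity of $\sqrt{h}$,
\[
Q(w/\sqrt{h})=\int\Big(w'^{2}-w^{2}+\frac{(\sqrt{h})''}{\sqrt{h}}w^{2}\Big)\ud x<0.
\]
These $k+1$ test functions live on disjoint intervals, and hence $\nu_{k}<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crossing}]
Write $u(x,y)=w(t,\eta)$ with $\eta=y/h$. Then $\alpha\beta Q(u)$ equals
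\begin{equation}
\widetilde{Q}_{p}(w)=\iint\Big[\alpha^{2}\phi\Big(w_{t}-\eta\frac{\phi_{t}}{\phi}w_{\eta}\Big)^{2}+\frac{\beta^{2}}{\phi}w_{\eta}^{2}-\phi w^{2}\Big]\ud t\ud\eta,\label{eq:pullback}
\end{equation}
an integral over the fixed rectangle $(0,\pi)\times(0,1)$. The function $\phi/\sin t$ is positive, and depends smoothly on $p>1$ as an element of $C^{1}[0,\pi]$. Hence the form domain does not depend on $p$, and both $\widetilde{Q}_{p}$ and the $L^{2}$ product are smooth families of bounded forms on it. So the eigenvalues are continuous, and the simple ones are differentiable.

At fixed $t$ we have $p\,\partial_{p}S=S$, and therefore
\[
p\,\partial_{p}\log\phi=\frac{E}{2},\qquad p\,\partial_{p}\log\alpha^{2}=-\beta^{2},\qquad p\,\partial_{p}\log\beta^{2}=\alpha^{2}.
\]
Differentiating \eqref{eq:pullback} and returning to $(x,y)$ gives $p\,\partial_{p}\widetilde{Q}_{p}(w)=-\alpha\beta\cR(u)$. If $\nu_{k}=1$ is simple, with normalized eigenfunction $u$, the Hellmann--Feynman formula now reads $p\,\mathrm{d}\nu_{k}/\mathrm{d}p=-\cR(u)$. This is negative by Lemma \ref{lem:R}.
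\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
The idea is that the limit is fixed by the phase with which a wave is reflected from the end of $D_{\infty}$. Let $u$ be the eigenfunction, normalized by $\int_{D}e^{-x}u^{2}=1$. It is even or odd about $x=a$. Below, $C$ denotes constants independent of $r\geq2$.

\emph{Step 1: uniform bounds.} Testing the equation with $e^{-x}u$ gives $\int_{D}e^{-x}|\nabla u|^{2}\leq3$. By \eqref{eq:apriori}, \eqref{eq:gauss} and the parity of $u$,
\begin{equation}
\int_{D}\big((u_{x}-J)^{2}+u_{y}^{2}+v^{2}\big)\leq C.\label{eq:transverse}
\end{equation}
Let $W(x)=\int_{0}^{x}hU$. Testing with functions of $x$ gives $hJ=-W$, and so $W''+W=h'u(x,h)$ by \eqref{eq:section}. Also $W'(0)=0$, because $W'^{2}/h$ is integrable. Therefore
\begin{equation}
Z(x):=e^{ix}(W'-iW)=\int_{0}^{x}e^{iz}h'(z)\,u(z,h(z))\ud z.\label{eq:Z}
\end{equation}
The trace inequality gives $\int_{j}^{j+1}u(z,h(z))^{2}\ud z\leq Ce^{j}$. With \eqref{eq:gauss} we get
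\begin{equation}
|Z(x)|\leq C,\qquad|Z(x)-Z(a)|\leq Ce^{-x}\qquad(0\leq x\leq a).\label{eq:Zbound}
\end{equation}
By \eqref{eq:transverse} and \eqref{eq:Zbound}, the $L^{2}$ norm of $u$ on each cell $\{j<x<j+1\}$ is at most $C$. Finally, $W(a)=0$ if $u$ is even, and $W'(a)=0$ if $u$ is odd. In both cases
\begin{equation}
Z(a)^{4}=e^{2\pi i\kappa}|Z(a)|^{4}.\label{eq:phase}
\end{equation}

\emph{Step 2: limits.} We move $u$ to $D_{\infty}$ by rescaling the vertical segments. On bounded sets these maps tend to the identity in Lipschitz norm. So every subsequence has a further subsequence which converges on bounded parts of $D_{\infty}$, weakly in $W^{1,2}$ and strongly in $L^{2}$. The bound on the cells shows that the limit $u_{\infty}$ satisfies $\int e^{-x}u_{\infty}^{2}=1$. It is a weak Neumann solution on $D_{\infty}$, and it satisfies \eqref{eq:transverse} and \eqref{eq:Z}. By \eqref{eq:Zbound}, its function $Z$ tends exponentially fast to a number $\zeta(u_{\infty})$, which is the limit of $Z(a)$ along the subsequence. In view of \eqref{eq:phase}, it remains to show that these numbers are nonzero, and are real multiples of each other.

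\emph{Step 3: $\zeta(u_{\infty})\neq0$.} Otherwise $U=W'/h$ and $J=-W/h$ decay exponentially, and $u_{\infty}\in W^{1,2}(D_{\infty})$ by \eqref{eq:transverse}. We exclude this by the virial argument of \cite{Wei}. For $\rho$ near $1$, use on $D_{\infty}$ the coordinates $t=x/\sqrt{\rho}$ and $\eta=y/h$. They turn $\rho^{-1/2}Q$ into a form $\widehat{Q}_{\rho}$, which is given by \eqref{eq:pullback} with $1/\rho$ and $1$ in place of $\alpha^{2}$ and $\beta^{2}$, and with $S=\rho t^{2}$. Since $E$ and $hE_{x}$ are bounded, these forms have a common domain, and the difference quotients of their coefficients converge boundedly. The computation in the previous proof shows that the derivative at $\rho=1$ is $-\cR$.

The function $w_{\rho}$ which represents $u_{\infty}$ lies in the kernel of $\widehat{Q}_{\rho}$, and tends weakly to $w_{1}$. Thus $(\widehat{Q}_{\rho}-\widehat{Q}_{1})(w_{\rho},w_{1})=0$. Dividing by $\rho-1$ and letting $\rho\to1$ gives $\cR(u_{\infty})=0$, contrary to Lemma \ref{lem:R}.

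\emph{Step 4: the phase is unique.} Let $u_{1},u_{2}$ be two limits. We test their equations with $\chi(x)u_{2}$ and $\chi(x)u_{1}$, where $\chi\in C_{c}^{1}[0,\infty)$, and subtract. This gives $\int_{0}^{h}(u_{1}\partial_{x}u_{2}-u_{2}\partial_{x}u_{1})\ud y=0$ for almost every $x$, that is,
\[
\frac{W_{1}'W_{2}-W_{1}W_{2}'}{h}=\int_{0}^{h}\big(v_{1}(\partial_{x}u_{2}-J_{2})-v_{2}(\partial_{x}u_{1}-J_{1})\big)\ud y.
\]
The right side is integrable in $x$ by \eqref{eq:transverse}. The left side tends to $\frac{2}{\pi}\operatorname{Im}\big(\zeta(u_{1})\overline{\zeta(u_{2})}\big)$ as $x\to\infty$. Hence this limit is zero.
\end{proof}

\section{Random waves on the torus}\label{sec:random}

We first show that the positions found above persist under perturbation of the eigenfunction. Fix $n\geq1$. If $n=1$, let $\Omega$ be the star with $r=2$ and let $F=F_{1}$. If $n\geq2$, let $\Omega$ be the lens with $r=n$ and let $F=F_{2}$. By Theorem \ref{thm:main},
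\begin{equation}
\mu_{n-1}(\Omega)<1<\mu_{n+1}(\Omega).\label{eq:gap}
\end{equation}
Fix an open disc $\mathcal{B}\supset\overline{\Omega}$.

\begin{prop}\label{prop:stable}
There is $\varepsilon>0$ with the following property. Let $f$ be a Morse eigenfunction of eigenvalue $1$ on a flat torus which contains a copy of $\mathcal{B}$. If $\sup_{\mathcal{B}}|f-F|<\varepsilon$, then $f$ has a Neumann domain in $\mathcal{B}$ with spectral position $n$.
\end{prop}

\begin{proof}
It suffices to consider a sequence of such eigenfunctions, $f_{j}\to F$, and to prove the claim for large $j$. By elliptic estimates the convergence holds in $C_{\mathrm{loc}}^{\infty}(\mathcal{B})$.

The two saddles and two extrema on $\partial\Omega$ are nondegenerate. So they persist, and $f_{j}$ has no other critical point near $\overline{\Omega}$. Small discs around the extrema trap the forward or backward flow, uniformly in $j$. By the stable manifold theorem, the four sides of $\Omega$ therefore persist as Neumann lines of $f_{j}$. These lines converge uniformly, and in $C^{1}$ away from the extrema. They bound a flow invariant Jordan domain $\Omega_{j}$, which at each saddle fills the sector between two adjacent Neumann lines. Thus every flow line in $\Omega_{j}$ joins the maximum to the minimum, and $\Omega_{j}$ is a Neumann domain. Each compact subset of $\Omega$ lies in $\Omega_{j}$ for large $j$, and the area of $\Omega_{j}\setminus\Omega$ tends to zero.

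We claim that $\mu_{i}(\Omega_{j})\to\mu_{i}(\Omega)$ for each $i$. Smooth test functions give $\limsup\mu_{i}(\Omega_{j})\leq\mu_{i}(\Omega)$. For the other direction we must prevent concentration at the extrema, where there may be cusps. Let $z$ be the position relative to the maximum of $f_{j}$. The field $X=\nabla f_{j}/|z|$ is uniformly bounded and tangent to $\partial\Omega_{j}$. At its maximum, $F$ equals $1$ and has Hessian $-\operatorname{diag}(\alpha^{2},\beta^{2})$. Hence, on a small punctured disc of radius independent of $j$, we have $X\cdot z<0$ and
\[
-\operatorname{div}X=\frac{f_{j}}{|z|}+\frac{z\cdot\nabla f_{j}}{|z|^{3}}\geq\frac{\alpha^{2}}{2|z|}.
\]
Let $\chi$ be a cutoff for this disc and let $u\in W^{1,2}(\Omega_{j})$. We integrate $\operatorname{div}(\chi^{2}u^{2}X)$ over $\Omega_{j}\cap\{|z|>\rho\}$. The only boundary term is on $|z|=\rho$, and it is nonnegative. Letting $\rho\to0$,
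\[
\int_{\Omega_{j}}\frac{\chi^{2}u^{2}}{|z|}\leq C\|u\|_{W^{1,2}(\Omega_{j})}^{2}.
\]
The same holds at the minimum. Away from the extrema the boundaries are uniformly Lipschitz. So for each $\theta>0$ there is a compact set $P\subset\Omega$ such that $\int_{\Omega_{j}\setminus P}u^{2}\leq\theta\|u\|_{W^{1,2}(\Omega_{j})}^{2}$ for all $u$ and all large $j$. By Rellich's theorem, the first $i+1$ orthonormal eigenfunctions of $\Omega_{j}$ then converge locally, along subsequences, to orthonormal functions in $W^{1,2}(\Omega)$. Lower semicontinuity of the Dirichlet integral gives $\mu_{i}(\Omega)\leq\liminf\mu_{i}(\Omega_{j})$, proving the claim.

Hence \eqref{eq:gap} holds for $\Omega_{j}$ when $j$ is large. By \cite{BCE}, $1$ is an eigenvalue of $\Omega_{j}$, so its position is $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
We follow the barrier method of Nazarov and Sodin \cite{NS}. The gradient of the random wave at any point is a nondegenerate Gaussian vector, so by Sard's theorem the wave is almost surely Morse. Rescale it to have eigenvalue one and variance one. By equidistribution, its covariance tends to the Bessel function $J_{0}(|z-z'|)$. Its derivatives have bounded variances. It therefore converges in law, in $C(\overline{\mathcal{B}})$, to the field given in polar coordinates by
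\[
\xi_{0}J_{0}(\rho)+\sqrt{2}\sum_{l\geq1}(\xi_{l}\cos l\vartheta+\xi_{l}'\sin l\vartheta)J_{l}(\rho),
\]
with independent standard Gaussian coefficients. Being a finite sum of plane waves, $F$ has an expansion of this form which converges uniformly on $\overline{\mathcal{B}}$. So $F$ lies in the support of the limit law, and the probability that $\sup_{\mathcal{B}}|f-F|<\varepsilon$ is bounded away from zero for large $m$.

The number of disjoint translates of $\mathcal{B}$ which fit in the rescaled torus is at least a constant times $\lambda$. The theorem follows from translation invariance and Proposition \ref{prop:stable}.
\end{proof}

\appendix

\section{Inequalities for the boundary of the lens}\label{sec:appendix}

We keep the notation of Section \ref{sec:basic}. The following lemma is used in Lemmata \ref{lem:V} and \ref{lem:R}.

\begin{lem}\label{lem:app}
For $0<\phi<\frac{\pi}{2}$ and $4\leq p\leq\infty$ we have
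\begin{enumerate}
\item $R_{4}\leq1$ and $1-\frac{3}{16}S\leq E\leq1$,
\item $gh'^{2}\leq E/3$,
\item $R_{4}^{2}B_{4}\geq12/25$,
\item $h'^{2}(K-1+E)^{2}\leq\frac{8}{5}(1-E)(E+\frac{5}{6})$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $g$ and $h'$ decrease with $p$, we may take $p=4$. Write $R=R_{4}$ and $s=h'$. Then $\sec\phi=(1+\tau)^{2}$, $\cot^{2}\phi=s^{2}/(4\tau)$ and
\begin{equation}
s^{-2}=\Big(1+\frac{\tau}{2}\Big)\Big(1+\tau+\frac{\tau^{2}}{2}\Big)=\frac{1+e^{S/4}+e^{S/2}+e^{3S/4}}{4}.\label{eq:s}
\end{equation}

(1) By \eqref{eq:GE}, $\mathrm{d}G/\mathrm{d}S\geq\frac{1}{2}(1+\sec\phi)\geq e^{S/4}$. Hence $G\geq4\tau\geq S$, which gives both upper bounds. In terms of $\tau$, the equation for $G$ is
\[
(1+\tau)\frac{\mathrm{d}G}{\mathrm{d}\tau}=2+2G\Big(1+\frac{s^{2}}{4\tau}\Big).
\]
The function $\overline{G}=16\tau/(4-\tau)$ is a supersolution on $(0,4)$. Indeed, this amounts to
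\[
(16-24\tau+15\tau^{2})s^{-2}-(16-4\tau)=\tau\big(4-5\tau+\tfrac{5}{2}\tau^{2}+9\tau^{3}+\tfrac{15}{4}\tau^{4}\big)\geq0.
\]
The homogeneous equation is solved by $\tan\phi$. So $(\overline{G}-G)\cot\phi$ increases from its value $0$ at $\tau=0$, and we get
\begin{equation}
R\geq1-\tau/4\qquad\text{for all }\tau>0.\label{eq:Rlow}
\end{equation}
Finally, $E=\frac{RS}{4\tau}\geq\frac{S/4}{e^{S/4}-1}-\frac{S}{16}\geq1-\frac{S}{8}-\frac{S}{16}$.

(2) As $h^{2}=\frac{5}{4}\phi^{2}\leq\frac{5}{16}\pi^{2}$,
\[
3g-1=\sum_{j\geq1}\frac{6h^{2}}{j^{2}\pi^{2}(j^{2}\pi^{2}-h^{2})}\leq\frac{16}{11}\cdot\frac{h^{2}}{15}\leq\frac{\phi^{2}}{8}.
\]
Since $\phi^{2}+\phi^{4}/6\leq S\leq4\tau$, it follows that
\begin{equation}
3g\phi^{2}\leq S,\qquad3g\leq1+\tau/2.\label{eq:g}
\end{equation}
Thus $gs^{2}=gR\phi^{2}/G\leq E/3$.

(3) We have $4\tau C_{4}=3\tau-1+s^{2}\geq0$ and $R^{2}h^{2}=5\tau s^{2}$. By \eqref{eq:V} and \eqref{eq:g},
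\begin{equation}
R^{2}B_{4}\geq\frac{3}{4}R^{2}+\frac{R}{2}(3\tau-1+s^{2})-\frac{5\tau}{3(1+\tau+\tau^{2}/2)}.\label{eq:RB}
\end{equation}
Let $\tau\geq2$. From $G\leq\frac{\pi}{2}(1+\tau)^{2}$, the middle term is at least $\frac{4\tau(3\tau-1)}{\pi(1+\tau)^{2}}\geq\frac{40}{9\pi}>1.4$. The subtracted term is at most $\frac{2}{3}$, and the claim follows.

For $\tau\leq2$, inserting \eqref{eq:Rlow} in \eqref{eq:RB} gives
\[
s^{-2}\Big(R^{2}B_{4}-\frac{12}{25}\Big)\geq\frac{27}{100}-\frac{133}{150}\tau+\frac{2321}{4800}\tau^{2}+\frac{2241}{3200}\tau^{3}-\frac{\tau^{4}}{64}-\frac{21}{256}\tau^{5}.
\]
On $[0,1]$ the last three terms sum to at least $0.6\tau^{3}\geq0.6(\tau^{2}-\tau/4)$, so the polynomial is at least $0.27-1.04\tau+1.08\tau^{2}$. On $[1,2]$ they sum to at least $0.34\tau^{2}$, so it is at least $0.27-0.89\tau+0.82\tau^{2}$. Both quadratics have negative discriminant.

(4) Put $Y=1-E$. From $\frac{K}{S}=\frac{1}{2}+\sum_{j\geq1}\frac{2S}{S^{2}+4\pi^{2}j^{2}}$ we get $\frac{1}{2}\leq\frac{K}{S}\leq\frac{1}{2}+\frac{S}{12}$, and also $\frac{K}{S}\geq\frac{1}{2}+\frac{S}{16}$ for $S\leq\frac{7}{2}$. Part (1) shows that $0\leq Y\leq K$, and \eqref{eq:GE} becomes
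\[
2S\frac{\mathrm{d}Y}{\mathrm{d}S}=(1-Y)(K-Y)\geq0.
\]
Near zero, $Y=S/6+O(S^{2})$. If $Y=S/7$ at some $S\in(0,\frac{7}{2}]$, then at that point
\[
\frac{\mathrm{d}Y}{\mathrm{d}S}\geq\frac{1}{2}\Big(1-\frac{S}{7}\Big)\Big(\frac{5}{14}+\frac{S}{16}\Big)>\frac{1}{7},
\]
where by concavity the last inequality need only be checked at $0$ and $\frac{7}{2}$. So there is no first such point, and $Y\geq\min(\frac{S}{7},\frac{1}{2})$ for all $S$. Since $Y(\frac{11}{6}-Y)\geq\frac{4}{3}\min(Y,\frac{1}{2})$ on $[0,1]$, it suffices to prove
\begin{equation}
s^{2}(K-Y)^{2}\leq0.3\,S\quad(S\leq\tfrac{7}{2}),\qquad s^{2}(K-Y)^{2}\leq1\quad(S\geq\tfrac{7}{2}).\label{eq:last}
\end{equation}
For $S\leq\frac{7}{2}$ we have $K-Y\leq S(\frac{5}{14}+\frac{S}{12})$. Expanding \eqref{eq:s} gives $s^{-2}\geq1+\frac{3}{8}S+\frac{7}{64}S^{2}+\frac{3}{128}S^{3}+\frac{49}{12288}S^{4}$. Hence
\[
0.3s^{-2}-S\Big(\frac{5}{14}+\frac{S}{12}\Big)^{2}\geq0.3-0.016S-0.027S^{2}+0.001S^{4}\geq0.3-0.056-0.183>0.
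\]
For $S\geq\frac{7}{2}$ we have $K-Y\leq S-\frac{3}{2}+\frac{S}{e^{S}-1}\leq S-1.39$. The inequality of arithmetic and geometric means, applied to $e^{S/4}$, $e^{S/2}$ and four copies of $\frac{1}{4}e^{3S/4}$, gives $s^{2}\leq1.7e^{-5S/8}$. The function $1.7(S-1.39)^{2}e^{-5S/8}$ is largest at $S=4.59$, where it is below $0.99$. This proves \eqref{eq:last}.
\end{proof}

\end{document}
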